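\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.0in,9.0in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\dt}{\delta t}
\newcommand{\Dt}{\Delta t}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Uniformly accurate projective integration schemes for the Boltzmann
equation in the Euler limit}
\author{Claude}
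\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a fully explicit projective integration scheme for the nonlinear
hard-sphere Boltzmann equation converges with arbitrarily high order, uniformly
in the mean free path $\eps$. The result holds in three dimensions, for smooth
flows of any amplitude without initial layer, under the CFL condition of free
transport. Time and space are discretized, and the velocities are truncated to
a slowly growing ball. On a given mesh, a time step requires
$O(\log(1/\eps))$ evaluations of the right-hand side, and we show that every
stable explicit Runge--Kutta method needs at least this order of stages. If
$\eps$ is raised to the level of the truncation error, the cost of a step
becomes independent of $\eps$ and polylogarithmic in the mesh size. The proof
combines an energy estimate, weighted by a sum of two Maxwellians, with a bound
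for the projective step on a complex ball whose radius does not depend on $\eps$.
\end{abstract}

\section{Introduction}

A dilute gas is described by the distribution of its molecules in position and
velocity. When collisions are frequent, this distribution stays close to a
local equilibrium and the gas behaves as a compressible fluid. Many flows lie
between the kinetic and the fluid regime, so one would like a numerical method
whose error and cost are both under control for all values of the mean free path.

We consider the Boltzmann equation for hard spheres,
\begin{equation}\label{e:boltz}
\partial_tf_\eps+v\cdot\nabla_xf_\eps=\frac1\eps Q(f_\eps,f_\eps),\qquad
t\in[0,T],\quad x\in\T^3=(\R/\mathbb Z)^3,\quad v\in\R^3,
\end{equation}
with Knudsen number $\eps\in(0,1]$. As $\eps\to0$, $f_\eps$ approaches a local
Maxwellian
\begin{equation}\label{e:maxw}
M(t,x,v)=\frac{\rho}{(2\pi\theta)^{3/2}}\exp\Big(-\frac{|v-\bar v|^2}{2\theta}\Big),
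\end{equation}
whose parameters $(\rho,\bar v,\theta)(t,x)$ solve the compressible Euler
equations. A standard explicit scheme needs time steps $O(\eps)$, while an
implicit scheme has to invert a nonlinear integral operator at every grid point.

Asymptotic-preserving schemes in the sense of Jin \cite{Jin99,Jin22} avoid both
difficulties. For \eqref{e:boltz}, they include BGK penalization \cite{FJ} and
exponential and implicit-explicit Runge--Kutta methods \cite{DP1,DP2}. Their
analysis mainly concerns the two ends of the range, $\eps=O(1)$ and $\eps\to0$
on a fixed mesh. Error bounds that are uniform in $\eps$ are known for simpler
models, such as linear transport \cite{GJL} and $2\times2$ relaxation systems
\cite{FR}. Uniform bounds of high order were obtained for linear hyperbolic
relaxation systems by Hu and Shu \cite{HS1,HS2} and by Ma, Huang and Yong
\cite{MHY}. We know of no uniform error bound for a time discretization of
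\eqref{e:boltz} that does not resolve $\eps$.

Projective integration, due to Gear and Kevrekidis \cite{GK}, damps the fast
modes by $K$ small explicit steps and then extrapolates over a large step.
Lafitte and Samaey \cite{LS} showed that it is asymptotic-preserving for a linear
relaxation model in the diffusion limit, with $K$ independent of $\eps$. Higher
order outer integrators followed \cite{LLS}. Melis, Rey and Samaey \cite{MRS}
applied the method to \eqref{e:boltz}, choosing its parameters from the spectrum
of the linearized collision operator. For a continuum of relaxation times they
use a telescopic version \cite{MS} with a number of levels proportional to
$\log(1/\eps)$; since each level multiplies the work, the cost is then a power
of $1/\eps$. For ordinary differential equations, convergence has been proved for a
class of slow-fast systems \cite{MG}, and the use of logarithmically many damping
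steps appears in \cite{EJL}. Two questions remain. Does the method converge,
uniformly in $\eps$, for a true nonlinear collision operator? And how many
inner steps does it need?

We answer both questions. For any order $p\in\{3,7,11,\dots\}$, we use the
Taylor method of order $p$ for the inner and the outer steps, centered
differences with mesh size $h$, and a velocity cutoff $R\sim|\log h|^{1/2}$.
With
\[
\Dt\sim h/R,\qquad K\lesssim R\log(2+h/\eps),
\]
we prove in theorem \ref{t:main} that
\[
\max_{N\Dt\le T}\|f^N-f_\eps(N\Dt)\|\le C\Dt^p,
\]
in a weighted $L^2$ norm, with $C$ independent of $\eps$. The exact solution is
assumed to be smooth uniformly in $\eps$. We prove that this holds for small
$\eps$ and well-prepared data near \emph{any} smooth Euler flow without
vacuum. In theorem \ref{t:lower}, we show that the factor $\log(1/\eps)$ cannot
be avoided by any explicit Runge--Kutta method. The $\eps$-independent number of
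inner steps found in \cite{LS} therefore does not carry over to hard spheres.

The proof has to overcome two obstacles. First, the natural weight $1/M$
produces terms that grow like $|v|^3$ in the energy estimate. In the continuous
theory these are handled by Caflisch's decomposition \cite{Caf} or by
$L^2$--$L^\infty$ estimates \cite{GJJ}. We encode Caflisch's idea in a single
Hilbert norm, with weight $1/(M+\eps\mu)$ for a hot global Maxwellian $\mu$. The
energy method for explicit schemes \cite{Tad,SS} can then be used. Second, the
outer step amplifies perturbations by $(h/\eps)^p$, while the numerical error
is in general much larger than $\eps$. We show that the complete projective
step is nevertheless bounded on a complex ball independent of $\eps$, so that the
Schwarz lemma reduces nonlinear stability to a frozen linear problem. This part
borrows the cone condition from the theory of inertial manifolds \cite{MPS} and
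the use of solutions with bounded derivatives from Kreiss \cite{Kr}.

Section \ref{s:model} presents the model, the norm and the regularity of the
solution, and section \ref{s:scheme} defines the scheme. Stability is studied in
section \ref{s:stab}. Section \ref{s:cons} treats consistency and proves the
convergence theorem. The cost is discussed in section \ref{s:cost}, and the
limits of the results in section \ref{s:concl}.

\section{Model problem and Euler asymptotics}\label{s:model}

\subsection{Hard spheres}

For $v,v_*\in\R^3$ and $\sigma\in\mathbb S^2$, let
$v',v_*'=\frac12(v+v_*\pm|v-v_*|\sigma)$. For $R\in[2,\infty]$, let
$B_R=\{|v|<R\}$, and let $\chi_R$ be $1$ if $v,v_*,v',v_*'$ all lie in $B_R$ and
$0$ otherwise. With the usual notation $g_*=g(v_*)$, $g'=g(v')$,
$g'_*=g(v'_*)$, we set
\[
Q_R(g,u)=\frac12\int_{\R^3\times\mathbb S^2}\chi_R\,|v-v_*|\,
(g'u_*'+g_*'u'-gu_*-g_*u)\,\d v_*\,\d\sigma ,\qquad Q=Q_\infty .
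\]
The moments of $Q_R(g,u)$ against the collision invariants
$\mathcal I=\mathrm{Span}(1,v_1,v_2,v_3,|v|^2)$ vanish, and $Q_R(W,W)=0$ for every
Maxwellian $W$. Also,
\begin{equation}\label{e:energy}
|v|^2+|v_*|^2=|v'|^2+|v_*'|^2\ge R^2\qquad\text{where }\chi_R=0 .
\end{equation}
We denote by $\bar Q$ the operator $Q$ with all four signs positive.

For a weight $W(v)>0$, we write $(g,u)_W=\int gu\,\d v/W$, $|g|_W^2=(g,g)_W$ and
$|g|_{W,\pm}=|\jv^{\pm1/2}g|_W$, where $\jv=1+|v|$. Functions on $B_R$ are
extended by zero. If $W$ is a Maxwellian, the following facts are classical.
\begin{itemize}
\item[(C1)] The positive operator
$\bar\K_Wg=\int|v-v_*|(W'g_*'+W_*'g'+Wg_*)\,\d v_*\,\d\sigma$ is compact on
$L^2(\d v/W)$. It has a kernel that is $O(|v-w|^{-1})$ on bounded sets.
\item[(C2)] $Q(W,\cdot)$ is symmetric in $L^2(\d v/W)$ with kernel $W\mathcal I$,
and $(Q(W,g),g)_W\le-c|g|_{W,+}^2$ for $g$ orthogonal to this kernel.
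\item[(C3)] $|\bar Q(g,u)|_{W,-}\le C(|g|_{W,+}|u|_W+|g|_W|u|_{W,+})$.
\end{itemize}
For (C1) and (C2), see \cite[Chapter 7]{CIP}. For (C3), Cauchy--Schwarz and
$W'W_*'=WW_*$ give
\[
\frac1{\jv W}\Big(\int|v-v_*|g'u_*'\Big)^2\le
C\int|v-v_*|\frac{(g'u_*')^2}{W'W_*'} .
\]
One integrates in $v$ and exchanges primed and unprimed variables. The other
three terms are treated in the same way.

\subsection{A weighted norm}

We fix a local Maxwellian \eqref{e:maxw} with $C^\infty$ parameters on
$[0,T]\times\T^3$ and $\rho,\theta>0$, and we define
\[
\mu(v)=e^{-|v|^2/(2\theta_0)}\quad\text{with }\theta_0>\max\theta,\qquad\qquad
m=M+\eps\mu .
\]
Then $\jv^kM\le C_k\mu$ for all $k$. We abbreviate $|g|_\pm=|g|_{m,\pm}$. For
$g$ on $B_R$, let $Pg$ be the element of $\one_{B_R}M\mathcal I$ that has the same
moments against $\mathcal I$ as $g$, and let
\[
g^\perp=g-Pg,\qquad Lg=2Q_R(M,g),\qquad \Omega=\min(R^3,\eps^{-1/2}).
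\]
Thus $PQ_R=0$ and $LP=0$. The projection $P$ is not orthogonal for
$(\cdot,\cdot)_m$. In this subsection, all constants are independent of $t$, $x$,
$\eps\in(0,1]$ and $R$.

Estimates are transferred to the weight $m$ as follows. Split $g=g_1+g_2$ with
$g_1=gM/m$ and $g_2=\eps g\mu/m$. Pointwise in $v$, for all $u_1,u_2$,
\begin{equation}\label{e:split}
\frac{g_1^2}{M}+\frac{g_2^2}{\eps\mu}=\frac{g^2}{m},\qquad\qquad
\frac{(u_1+u_2)^2}{m}\le\frac{u_1^2}{M}+\frac{u_2^2}{\eps\mu}.
\end{equation}
Hence the norm of a linear operator on $L^2(\d v/m)$ is at most the larger of
its norms on $L^2(\d v/M)$ and $L^2(\d v/\mu)$.

\begin{lem}\label{l:weight}
The following properties hold for functions on $B_R$.
\begin{itemize}
\item[\emph{(P1)}] $|\bar Q(g,u)|_-\le C(|g|_+|u|_m+|g|_m|u|_+)$. In particular,
$|Q_R(g,u)|_m\le CR|g|_m|u|_m$.
\item[\emph{(P2)}] $\jv^kP\jv^l$ is bounded for all $k,l$, and
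$|(g^\perp,Pu)_m|\le C\eps^{1/2}|g^\perp|_-|u|_m$.
\item[\emph{(P3)}] $\int\jv^3Mm^{-2}g^2\,\d v\le C|g|_m(|g|_m+\Omega|g^\perp|_m)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $|g_1|_M\le|g|_m$, $|g_2|_\mu\le\eps^{1/2}|g|_m$ and
$|g_1|_\mu+|g|_\mu\le C|g|_m$, and likewise for the $+$ norms. Apply (C3) with
$W=M$ to $\bar Q(g_1,u_1)$, and with $W=\mu$ to $\bar Q(g_1,u_2)+\bar Q(g_2,u)$.
Then \eqref{e:split} gives (P1).

Every moment of $g$ is $O(|g|_m)$, and $|\jv^kM|_m\le C_k$. This proves the first
part of (P2). For $\varphi\in\mathcal I$, we have $\int g^\perp\varphi=0$, so
$(g^\perp,M\varphi)_m=-\int g^\perp\varphi\,\eps\mu/m$. The second part follows
from Cauchy--Schwarz and $(\eps\mu)^2/m\le\eps\mu$.

Finally, $M/m\le\min(1,(M/\eps\mu)^{1/2})$, so that $\jv^3M/m\le C\Omega$ on
$B_R$. We use this bound for $g^\perp$, and (P2) for $Pg$, to obtain (P3).
\end{proof}

\begin{prop}\label{p:coer}
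Let $f=M+\eps g_0$ with $|g_0|_+\le C_1$. There are $\eps_0,R_0>0$, depending only
on $M$, $\mu$ and $C_1$, such that for $\eps\le\eps_0$ and $R_0\le R\le\infty$,
\begin{align}
(Lg,g)_m&\le-c|g|_+^2&&\text{if }Pg=0,\label{e:gap}\\
\frac2\eps(Q_R(f,g),g)_m&\le C|g|_m^2-\frac c\eps|g^\perp|_+^2&&\text{for all }g.
\label{e:diss}
\end{align}
\end{prop}

\begin{proof}
Write $L=-\nu_R+\K_R$ with $\nu_R=\int\chi_R|v-v_*|M_*\,\d v_*\,\d\sigma$. If
$\phi$ is the angle between $\sigma$ and $v+v_*$, then
$|v'|^2,|v_*'|^2\le\frac12(|v|^2+|v_*|^2)(1+|\cos\phi|)$. Hence $\chi_R=1$ when
$v\in B_R$, $|v_*|^2\le R$ and $|\cos\phi|\le1-2/R$. Therefore
\begin{equation}\label{e:nu}
\nu_R=\nu_\infty+O(\jv/R)\quad\text{on }B_R,\qquad c\jv\le\nu_\infty\le C\jv .
\end{equation}
Put $\tilde g=g(M/m)^{1/2}$, so that $|\tilde g|_{M,+}=|g|_+$. We claim that
\begin{equation}\label{e:claim}
(\K_Rg,g)_m=(\K_\infty\tilde g,\tilde g)_M+o(1)|g|_m^2
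\qquad\text{as }\eps\to0,\ R\to\infty .
\end{equation}
Let $\one_n$ be the indicator of $B_n$. For every $R\le\infty$, the operator
$\K_R-\one_n\K_R\one_n$ is dominated by the positive operator
$\bar\K_M-\one_n\bar\K_M\one_n$, and hence by
$C(\bar\K_\mu-\one_n\bar\K_\mu\one_n)$. By (C1), its norm tends to $0$ as
$n\to\infty$ on $L^2(\d v/M)$ and on $L^2(\d v/\mu)$, and thus on $L^2(\d v/m)$. The
convergence is uniform in $\eps$ and $R$. It is uniform in $(t,x)$ because $M$ is
obtained from a fixed Maxwellian by bounded translations and scalings.

It remains to prove \eqref{e:claim} for $g$ supported in a fixed ball $B_n$. There,
$m/M=1+O(\eps)$, and all our weights are equivalent. If $R^2>2n^2$, then by
\eqref{e:energy} only the gain terms contribute to
$\one_n(\K_\infty-\K_R)\one_n$, and $M$ is evaluated in them at velocities of
modulus at least $(R^2-n^2)^{1/2}$. So this operator is dominated by
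$o(1)\bar\K_\mu$, which proves \eqref{e:claim}.

By \eqref{e:nu} and \eqref{e:claim},
$(Lg,g)_m=(2Q(M,\tilde g),\tilde g)_M+o(1)|g|_+^2$. If $Pg=0$, the moments of
$\tilde g$ against $\mathcal I$ are $O(\eps^{1/2}|g|_m)$, because
$|\tilde g-g|\le|g|\eps\mu/m$. Now (C2) gives \eqref{e:gap}.

For general $g$, we use \eqref{e:gap}, (P1), (P2) and $PL=LP=0$:
\begin{align*}
\frac2\eps(Q_R(f,g),g)_m&=\frac1\eps(Lg^\perp,g^\perp)_m+\frac1\eps(Lg^\perp,Pg)_m
+2(Q_R(g_0,g),g)_m\\
&\le-\frac c\eps|g^\perp|_+^2+C\eps^{-1/2}|g^\perp|_+|g|_m+C|g|_m^2+C|g^\perp|_+^2 .
\end{align*}
For small $\eps$, Young's inequality yields \eqref{e:diss}.
\end{proof}

\subsection{Hilbert expansion}

From now on, $p=2q-1$ with $q$ even. Our hypothesis on the solution of
\eqref{e:boltz} involves two more constants, $0<a<1/(4\max\theta)$ and $C_0$.
\begin{itemize}
\item[(H)] $f_\eps=M+\eps g_\eps$, where $g_\eps$ is of class $C^{2p+3}$ in $(t,x)$
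with values in $L^2(\d v/\mu)$, and
$|e^{a|v|^2}\partial_{t,x}^\alpha g_\eps|_m\le C_0$ on $[0,T]\times\T^3$ for
$|\alpha|\le2p+3$.
\end{itemize}
The derivatives of $M$, and thus of $f_\eps$, satisfy bounds of the same form.
Let $\eps_0$ be the constant given by proposition \ref{p:coer} for
$g_0=g_\eps$. Outside the fluid regime we add:
\begin{itemize}
\item[(H$'$)] If $\eps>\eps_0$, then $0\le f_\eps\le C_0\mu$.
\end{itemize}
When $\eps$ is bounded below, these hypotheses only ask for a smooth nonnegative
solution with Gaussian decay, which may be far from equilibrium. For small
$\eps$, they can be proved.

Let the parameters of $M$ solve the Euler equations, and let $F_0=M,F_1,\dots$ be
the terms of a Hilbert expansion,
$(\partial_t+v\cdot\nabla_x)F_i=\sum_{j+k=i+1}Q(F_j,F_k)$, with smooth initial
moments. These terms are smooth in $(t,x)$ and satisfy
$|\partial^\alpha_{t,x}F_i|\le C_{\alpha,i,s}M^{1-s}$ for every $s\in(0,1/2)$; see
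\cite{Caf} and \cite[Theorem 1.3]{JLT}. The next statement is a version of
Caflisch's theorem that includes the derivatives we need.

\begin{prop}\label{p:exist}
Let $\ell=2p+6$, $n=2\ell$ and $f_{\rm app}=\sum_{i\le n}\eps^iF_i$. Suppose that the
$x$-derivatives of $f_\eps(0)-f_{\rm app}(0)$ of order $0$ to $\ell$ are
$O(\eps^n)$ in $L^2(\d x\,\d v/M)$. Then, for small $\eps$, equation \eqref{e:boltz}
has a solution on $[0,T]$ that satisfies \emph{(H)} with $\mu$, $a$ and $C_0$
independent of $\eps$.
\end{prop}

\begin{proof}
Take $R=\infty$ and $\theta_0=2\max\theta$, and consider the linear problem
\[
\partial_tu+v\cdot\nabla_xu=\frac2\eps Q(f_{\rm app},u)+\psi .
\]
For small $\eps$, the collision term is a multiplication by a function
$\le-c\jv/\eps$ plus, by (C1), a bounded operator on $L^2(\d v/\mu)$. The problem
is therefore well posed. Define
\[
\mathcal E(u)=\sum_{|\beta|\le\ell}\eps^{2|\beta|}\int|\partial_x^\beta u|_m^2\,\d x,
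\qquad \N(u)^2=\sup_t\mathcal E(u)+\int_0^T\mathcal E_+(u)\,\d t,
\]
where $\mathcal E_\pm$ is formed with $|\cdot|_\pm$. We apply
$\eps^{|\beta|}\partial_x^\beta$ to the equation and multiply by $w/m$, with
$w=\eps^{|\beta|}\partial_x^\beta u$. Since
$|(\partial_t+v\cdot\nabla_x)m|\le C\jv^3M$, (P3) and \eqref{e:diss} bound the
contributions of the weight and of $Q(f_{\rm app},w)$ by
$\int(C|w|_m^2-c\eps^{-1}|w^\perp|_+^2)\,\d x$. In each commutator, at least one
derivative falls on $f_{\rm app}$ and leaves a spare factor $\eps$. By (P1), the
commutators and $\psi$ contribute at most $C\mathcal E_+(u)+C\mathcal E_-(\psi)$. As
$|w|_+\le C|w|_m+|w^\perp|_+$, Gronwall's lemma gives, for small $\eps$,
\[
\N(u)^2\le C\mathcal E(u)|_{t=0}+C\int_0^T\mathcal E_-(\psi)\,\d t .
\]
We have $|\partial_x^\beta m|\le C\eps^{-1/2}m$. Sobolev's inequality for
$wm^{-1/2}$ thus gives
$\sup_x|w|_m^2\le C\sum_{|\beta|\le2}\eps^{2|\beta|-4}\int|\partial_x^\beta w|_m^2\,\d x$,
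and likewise for $|\cdot|_+$. Applying this to the factor with fewer derivatives,
we obtain from (P1)
\[
\int_0^T\mathcal E_-\big(\eps^{-1}Q(u,\tilde u)\big)\,\d t\le
C\eps^{-6}\N(u)^2\N(\tilde u)^2 .
\]
The defect of $f_{\rm app}$ in \eqref{e:boltz} and its derivatives are
$O(\eps^n\jv M^{3/4})$. Since $n>3$, the contraction principle yields a solution
$f_\eps=f_{\rm app}+u$ with $\N(u)\le C\eps^n$.

In particular, $\sup_{t,x}|\partial_x^\beta u|_\mu\le C\eps^{n-\ell}$ for
$|\beta|\le\ell-2$. Time derivatives are computed from the equation. By (C3), each
costs a factor $\eps^{-1}$, one $x$-derivative, and a power of $\jv$, which we
absorb by raising the temperature of $\mu$. Thus
$\sup_{t,x}|\partial^\alpha_{t,x}u|_{\mu'}\le C\eps^2$ for $|\alpha|\le\ell-2$ and
some global Maxwellian $\mu'$. Now replace $\mu$ by a Maxwellian hotter than $\mu'$
and take $a$ small. Then $g_\eps=\sum_{1\le i\le n}\eps^{i-1}F_i+u/\eps$ satisfies
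(H), as one sees by using $m\ge M$ for the sum and $m\ge\eps\mu$ for the last term.
\end{proof}

\begin{rem}
The proposition covers positive data. Multiply $f_{\rm app}(0)-M(0)$ by a smooth
function of $\eps^{-4n}M(0)$ that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. With
$s=1/(8n)$, the result is $O(\eps^{1/2}M)$, and the modification is $O(\eps^n)$ in
the required norm.
\end{rem}

\section{Numerical scheme}\label{s:scheme}

\subsection{Finite difference formulation}

We use a uniform grid on $\T^3$ with spacing $h$, and velocities in $B_R$. Transport
is discretized by the centered differences of order $2q=p+1$,
\[
\Phi g(x,v)=\frac1h\sum_{i=1}^3\sum_{l=1}^qv_i\,d_l\,
\big(g(x+lhe_i,v)-g(x-lhe_i,v)\big).
\]
This gives the system
\begin{equation}\label{e:semi}
\frac{\d f}{\d t}=F(f):=-\Phi f+\frac1\eps Q_R(f,f),
\end{equation}
which conserves mass, momentum and energy. The Taylor step of order $p$ and size
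$\tau$ is
\begin{equation}\label{e:taylor}
S_\tau(f)=\sum_{k=0}^p\tau^kf_k,\qquad f_0=f,\qquad
(k+1)f_{k+1}=-\Phi f_k+\frac1\eps\sum_{i+j=k}Q_R(f_i,f_j).
\end{equation}

\begin{rem}[Runge--Kutta form]\label{r:rk}
Only evaluations of $F$ are needed. Indeed, $F(\sum_{i\le k}s^if_i)$ is a
polynomial of degree $2k$ in $s$, and its coefficient of $s^k$ is $(k+1)f_{k+1}$.
This coefficient is obtained by interpolation at $s=0$ and $2k$ further nodes. For
\eqref{e:semi}, $S_\tau$ thus coincides with an explicit Runge--Kutta method with
$p^2-p+1$ stages.
\end{rem}

\subsection{Projective integration}

From $f^N$ at time $t^N=N\Dt$, we take $K$ \emph{inner} steps and one
\emph{outer} step,
\begin{equation}\label{e:pi}
f^{N+1}=S_{\Dt-K\dt}\big((S_{\dt})^K(f^N)\big).
\end{equation}
For $p=1$, this would be the projective forward Euler method of \cite{GK,LS}. Given
constants $\Lambda$, $\lambda$ and $\kappa$, we choose
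\begin{equation}\label{e:par}
\begin{gathered}
R=(\Lambda|\log h|)^{1/2},\qquad \Dt=\frac{\lambda h}R,\\
K=\min\Big(\Big\lceil\frac h\eps\Big\rceil,
\Big\lceil\kappa R\log\Big(2+\frac h\eps\Big)\Big\rceil\Big),\qquad
\dt=\min\Big(\frac{\lambda\eps}R,\frac{\Dt}K\Big).
\end{gathered}
\end{equation}
There are two regimes.
\begin{itemize}
\item In the \emph{direct} regime, $K=\lceil h/\eps\rceil$. Then $K\dt=\Dt$ and
the outer step is the identity. Since $h/\eps\le1+\kappa R\log(2+h/\eps)$, we have
$K\le C_\kappa R^2$. We call one inner step a \emph{cycle}, of length
$\vartheta=\dt$.
\item In the \emph{projective} regime, $K<h/\eps$ and $\dt=\lambda\eps/R$. A cycle is
then the whole step \eqref{e:pi}, of length $\vartheta=\Dt$.
\end{itemize}

\section{Stability analysis}\label{s:stab}

\subsection{Notations}

We assume (H) and (H$'$). In this section, $c$ and $C$ depend only on $p$ and on
the data $T,M,\mu,a,C_0$. We take $\lambda$ small and $\lambda\kappa$ large in terms
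of these data. The mesh size $h$ is taken small last. In particular, $R\ge R_0$,
$h\le\eps_0$, and $hR^k$ is as small as we wish for any fixed $k$.

For grid functions with velocities in $B_R$, we set
\[
\langle g,u\rangle_t=h^3\sum_x(g(x),u(x))_{m(t,x)},\qquad
\|g\|_t^2=\langle g,g\rangle_t,\qquad \|g\|_\infty=\max_x|g(x)|_{m(t,x)} ,
\]
so that $\|g\|_t\le\|g\|_\infty\le h^{-3/2}\|g\|_t$. The corresponding spaces are
$X_2$ and $X_\infty$. If $|t-t'|+|x-x'|\le Ch$, then
$M(t',x')/M(t,x)=1+O(hR^2)$ on $B_R$. The norms at the two points are then
uniformly equivalent, and
\begin{equation}\label{e:mvar}
\Big|\frac1{m(t',x')}-\frac1{m(t,x)}\Big|\le C(|t-t'|+|x-x'|)\frac{\jv^2M}{m^2},
\end{equation}
where the right-hand side may be evaluated at either point. Moreover,
$P(t')-P(t)=O(|t-t'|)$ in operator norm.

We study one cycle starting at time $t$. The norms, $P$ and $L$ are frozen at
this time, and we drop the index $t$. Let $\bar f$ be the restriction of
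$f_\eps(t)$ to the grid and to $B_R$, and let
\[
A=F'(\bar f)=-\Phi+\frac1\eps L+2Q_R(g_\eps(t),\cdot),\qquad
\gamma=\frac{\dt}\eps,\qquad\eta=\frac\eps\vartheta,\qquad
\delta=\frac{\dt}\vartheta=\gamma\eta .
\]
On $X_2$ and on $X_\infty$, lemma \ref{l:weight} gives $\|\Phi\|\le CR/h$,
$\|P\Phi\|\le C/h$ and $\|\dt A\|\le C\lambda$. Also $\gamma\le\lambda/R$. In the
variables $s=(\text{time}-t)/\vartheta$ and $y=R(f-\bar f)$, system
\eqref{e:semi} reads
\begin{equation}\label{e:resc}
\frac{\d y}{\d s}=b(s)+By+\frac1\eta\big(Ly+\Gamma(y,y)\big),\qquad
B=\vartheta A-\frac L\eta,\qquad\Gamma=\frac{Q_R}R,
\end{equation}
with the constant source $b=b_0:=R\vartheta F(\bar f)$. We allow general sources
$b\in C^{p+1}([0,1];X_\infty)$, and write $\|b\|$ for the $C^{p+1}$ norm. A Taylor
step of size $\tau$ from $(s,y)$ gives $\sum_{k\le p}\tau^ka_k$, where $a_0=y$ and
\begin{equation}\label{e:jet}
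(k+1)a_{k+1}=\frac{b^{(k)}(s)}{k!}+Ba_k+\frac1\eta\Big(La_k+\sum_{i+j=k}\Gamma(a_i,a_j)\Big).
\end{equation}
Let $\Psi(y,b)$ be the result of one cycle for \eqref{e:resc}, started from $y$ at
$s=0$. This is a polynomial map with $\Psi(0,0)=0$. With
$r(z)=\sum_{k\le p}z^k/k!$, the frozen amplification operator is
\[
\G:=D_y\Psi(0,0)=
\begin{cases}r(\dt A)&\text{(direct regime)},\\
r\big((\Dt-K\dt)A\big)\,r(\dt A)^K&\text{(projective regime)}.\end{cases}
\]

\subsection{Taylor schemes}

We start with a form of the energy inequality of Tadmor \cite{Tad} and of Sun and
Shu \cite{SS}. It does not require $\|Z\|$ to be small, which matters for the outer
step.

\begin{lem}\label{l:taylor}
Let $Z$ be a bounded operator on a real Hilbert space with
$2\langle Zu,u\rangle\le\sigma\|u\|^2-D(u)$ for all $u$, where $\sigma\ge0$ and
$D\ge0$. Then, with constants depending only on $p$,
\[
\|r(Z)w\|^2\le\|w\|^2-cD(w)-c\|Z^qw\|^2+C\sum_{k=q+1}^p\|Z^kw\|^2
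+C\sigma\sum_{k=0}^p\|Z^kw\|^2 .
\]
\end{lem}

\begin{proof}
Write $r(x)r(-x)=\sum_{k\le p}\beta_k(-x^2)^k$. Since
$r(x)=e^x-x^{2q}/(2q)!+\dots$ and $q$ is even, we have $\beta_0=1$, $\beta_k=0$ for
$0<k<q$, and $\beta_q=-2/(2q)!<0$. The polynomial
$r(x)r(y)-\sum\beta_k(xy)^k$ vanishes for $y=-x$, so it equals
$(x+y)\sum_{i,j<p}G_{ij}x^iy^j$. It agrees with $e^{x+y}-1$ up to total degree
$2q-1$. Hence $G_{ij}=1/(i!\,j!\,(i+j+1))$ for $i,j<q$, and this block is positive
definite.

The form $[u,w]=\sigma\langle u,w\rangle-\langle Zu,w\rangle-\langle u,Zw\rangle$
satisfies $[u,u]\ge D(u)\ge0$. With $w_k=Z^kw$, the polynomial identity becomes
\[
\|r(Z)w\|^2=\sum_k\beta_k\|w_k\|^2-\sum_{i,j}G_{ij}[w_i,w_j]
+\sigma\sum_{i,j}G_{ij}\langle w_i,w_j\rangle .
\]
By Cauchy--Schwarz for $[\cdot,\cdot]$, the middle term is at most
$-c\sum_{i<q}[w_i,w_i]+C\sum_{q\le i<p}[w_i,w_i]$. We conclude by
$[w_i,w_i]\le\sigma\|w_i\|^2+2\|w_i\|\|w_{i+1}\|$ and Young's inequality.
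\end{proof}

\begin{prop}\label{p:inner}
In both regimes,
\begin{align}
\langle Ag,g\rangle&\le C\|g\|^2-c\eps^{-1}\|g^\perp\|^2,\label{e:A}\\
\|r(\dt A)g\|^2&\le(1+C\dt)\|g\|^2-c\gamma\|g^\perp\|^2-c\|(\dt A)^qg\|^2.\label{e:inner}
\end{align}
\end{prop}

\begin{proof}
Summation by parts gives
\[
\langle\Phi g,g\rangle=h^2\sum_{x,i,l}d_l\int v_i\,g(x)g(x+lhe_i)
\Big(\frac1{m(x)}-\frac1{m(x+lhe_i)}\Big)\d v .
\]
By \eqref{e:mvar} and (P3), this is $O(\|g\|^2+\eps^{-1/2}\|g\|\|g^\perp\|)$. For
$\eps\le\eps_0$, \eqref{e:A} now follows from \eqref{e:diss}. For $\eps>\eps_0$, the
weights $m$ and $\mu$ are equivalent. By (H$'$), $2Q_R(\bar f,\cdot)$ is a
multiplication by a nonpositive function plus an operator dominated by
$C_0\bar\K_\mu$. Thus $\langle Ag,g\rangle\le C\|g\|^2$, which is equivalent to
\eqref{e:A} in this range. Finally, \eqref{e:inner} follows from lemma
\ref{l:taylor} with $Z=\dt A$, because $\|Z\|\le C\lambda$ is small.
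\end{proof}

\subsection{Damping by the inner steps}

In this subsection we work in the projective regime, where $\gamma=\lambda/R$ and
$\delta=\eps/h$. Consequently,
\begin{equation}\label{e:K}
K\delta\le1,\qquad K\gamma\ge\lambda\kappa\log(2+1/\delta),\qquad
\eta\le\frac1{K\gamma}\le\frac1{\lambda\kappa}.
\end{equation}
We use only the following properties of \eqref{e:resc}, posed in a real or
complex Banach space $X$:
\begin{equation}\label{e:S}
\begin{gathered}
PL=LP=0,\qquad P\Gamma=0,\qquad\|P\|+\|\Gamma\|\le C,\qquad
\|\gamma L\|+\|B\|+R\|PB\|\le C\lambda,\\
\|e^{\tau L}\|\le e^{-c\tau}\ \ (\tau\ge0)\quad\text{and}\quad
\|r(\gamma L)\|\le1-c_1\gamma\qquad\text{on }\ker P .
\end{gathered}
\end{equation}
They hold in $X_\infty$. Indeed, $PB=-\Dt P\Phi$, and the second line follows at
each grid point from \eqref{e:gap} and lemma \ref{l:taylor}. They also hold in
$X_2$ if $\Gamma$ is replaced by $0$.

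Let $\Sigma_n$ be the inner step from $s=n\delta$. The quantities
$\alpha_k=\delta^ka_k$ satisfy
\[
(k+1)\alpha_{k+1}=\gamma L\alpha_k+\gamma\Big(\eta\delta^k\frac{b^{(k)}}{k!}
+\eta B\alpha_k+\sum_{i+j=k}\Gamma(\alpha_i,\alpha_j)\Big).
\]
Let $\|b\|\le1$. On a ball $\|y\|\le\varrho\le1$, induction on $k$ gives
$\|\alpha_k\|\le C(\|y\|+\delta\|b\|)$ and the following Lipschitz constants with
respect to $y$:
\begin{equation}\label{e:lip}
\mathrm{Lip}(a_k)\le C\delta^{-k},\qquad
\mathrm{Lip}\big(\Sigma_n-r(\gamma L)\big)\le C\gamma(\eta+\varrho),\qquad
\mathrm{Lip}(P\Sigma_n-P)\le C\lambda\delta .
\end{equation}

\begin{lem}\label{l:cone}
There is a constant $\varrho>0$ with the following property. Let $\|b\|\le1$ and
$K'\le K$. Suppose that, for $n<K'$,
\[
y_{n+1}=\Sigma_n(y_n),\qquad\|z_{n+1}-\Sigma_n(z_n)\|\le\omega,\qquad
\|y_n\|,\|z_n\|\le\varrho .
\]
Then $d_n=y_n-z_n$ satisfies
\begin{align}
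\max_{n\le K'}\|d_n\|&\le C(\|d_0\|+K\omega),\label{e:coneA}\\
\|d_K\|&\le2\|Pd_K\|+C\delta^{p+1}\|d_0\|+CK\omega\qquad\text{if }K'=K.\label{e:coneB}
\end{align}
\end{lem}

\begin{proof}
By \eqref{e:S} and \eqref{e:lip},
\begin{align*}
\|d_{n+1}^\perp\|&\le(1-c_1\gamma)\|d_n^\perp\|+C\gamma(\eta+\varrho)\|d_n\|+C\omega,\\
\|Pd_{n+1}-Pd_n\|&\le C\lambda\delta\|d_n\|+C\omega .
\end{align*}
Summing and using $K\delta\le1$, we find
\[
\max\|d_n\|\le C(\|d_0\|+K\omega)+C(\lambda+\eta+\varrho)\max\|d_n\|.
\]
This gives \eqref{e:coneA}, since $\lambda$, $\eta$ and $\varrho$ are small. As
$\delta=\gamma\eta$, we may also assume that the coefficients of $\|d_n\|$ in the
first two inequalities are at most $c_1\gamma/4$. Then
$u_n=\|d_n^\perp\|-\|Pd_n\|$ satisfies $u_{n+1}\le(1-c_1\gamma/2)u_n+C\omega$. By
\eqref{e:K}, $e^{-c_1\gamma K/2}\le\delta^{p+1}$ when $\lambda\kappa$ is large.
Since $\|d_K\|\le2\|Pd_K\|+u_K$, we obtain \eqref{e:coneB}.
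\end{proof}

The next lemma is the key to the nonlinear analysis. Its radius $\varrho_0$ does
not depend on $\eps$, although the outer step alone has a Lipschitz constant of
order $\delta^{-p}$.

\begin{lem}\label{l:bound}
There is a constant $\varrho_0>0$ such that, if $\|y\|+\|b\|\le\varrho_0$, the inner
iterates stay in the ball of radius $\varrho$, and
\[
\|\Psi(y,b)\|\le C,\qquad\|P\Psi(y,b)-Py-J(b)\|\le C/R,
\]
where $J$ is a linear combination of values of $Pb$ and its derivatives.
\end{lem}

\begin{proof}
Apply \eqref{e:coneA} with $z_n=0$ and $\omega=C\delta\|b\|$. By induction on $K'$,
the inner iterates satisfy $\|y_n\|\le C\varrho_0\le\varrho$.

We next construct an exact solution $z$ of \eqref{e:resc} with bounded derivatives
and with $Pz(K\delta)=Py_K$. Extend $b$ to $[-1,1]$ by its Taylor polynomial at $0$.
Let $\chi$ be a smooth function that is $0$ for $s\le-1/2$ and $1$ for $s\ge0$. In
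$C^{p+1}([-1,1];X)$, we solve
\begin{align*}
z(s)={}&Py_K+\int_{K\delta}^sP(b+Bz)\,\d s'\\
&+\int_0^\infty e^{\tau L}\Big(\chi\,\big[\Gamma(z,z)+\eta(b+Bz)^\perp\big]\Big)
(s-\eta\tau)\,\d\tau .
\end{align*}
The bracket lies in $\ker P$, and the last integral commutes with $\d/\d s$. By
\eqref{e:S}, the right-hand side is $O(\varrho_0)$ at $z=0$, and has Lipschitz
constant $C(\lambda+\eta+\varrho')$ on the ball of radius $\varrho'$. So there is a
fixed point with $\|z\|_{C^{p+1}}\le C\varrho_0\le\varrho$. By Duhamel's formula, it
solves \eqref{e:resc} on $[0,1]$.

The coefficients \eqref{e:jet} at $(s,z(s))$ are $z^{(k)}(s)/k!$. Hence lemma
\ref{l:cone} applies to $z_n=z(n\delta)$ with $\omega=C\delta^{p+1}$. Since
$Pd_K=0$, \eqref{e:coneB} gives $\|y_K-z(K\delta)\|\le C\delta^p$. By
\eqref{e:lip}, the coefficients of the outer step satisfy
\[
\|a_k(y_K)\|\le\|z^{(k)}(K\delta)\|+C\delta^{p-k}\le C,\qquad k\le p .
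\]
Thus $\|\tau^ka_k\|\le C$ in every step of the cycle, where $\tau$ is the size of
the step. This bounds $\Psi$. Such a step changes $Py$ by
\[
\sum_{k<p}\frac{\tau^{k+1}}{(k+1)!}Pb^{(k)}(s)+\tau\sum_{k<p}\frac{PB(\tau^ka_k)}{k+1}.
\]
The first sums add up to $J(b)$. The second ones add up to $O(1/R)$, because
$\|PB\|\le C/R$ and the step sizes add up to $1$.
\end{proof}

\subsection{Projective integration}

We can now prove the stability of the frozen problem, and then compare the
nonlinear cycle with it.

\begin{prop}\label{p:frozen}
In both regimes, $\|\G g\|^2\le(1+C\vartheta)\|g\|^2-c\gamma\|g^\perp\|^2$.
\end{prop}

\begin{proof}
In the direct regime, this follows from \eqref{e:inner}. In the projective regime, let
$w=r(\dt A)^Kg$ and $Z=(\Dt-K\dt)A$. We apply \eqref{e:inner} $K$ times and keep the
dissipation of the first step:
\begin{equation}\label{e:w}
\|w\|^2\le(1+C\Dt)\|g\|^2-c\gamma\|g^\perp\|^2-c\|(\dt A)^qg\|^2 .
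\end{equation}
Next we use \eqref{e:coneB} in $X_2$, with $\Gamma=0$, $b=0$, $z_n=0$ and
$y_n=r(\dt A)^nZ^kg$. By linearity, no smallness is needed. Since
$\|PZ\|\le C\lambda$ and $\|Z^kg\|\le\delta^{-k}\|(\dt A)^kg\|$, we get
\[
\|Z^kw\|\le C\lambda\|Z^{k-1}w\|+C\|(\dt A)^kg\|,\qquad1\le k\le p .
\]
Recalling that $\|\dt A\|\le C\lambda$, we deduce that $\|Z^kw\|\le C\|g\|$ for
$k\le p$, and
\[
\sum_{k=q+1}^p\|Z^kw\|^2\le C\lambda^2\big(\|Z^qw\|^2+\|(\dt A)^qg\|^2\big).
\]
By \eqref{e:A}, lemma \ref{l:taylor} applies to $Z$ with $\sigma=C\Dt$. For small
$\lambda$, it gives
\[
\|\G g\|^2\le\|w\|^2+C\lambda^2\|(\dt A)^qg\|^2+C\Dt\|g\|^2 .
\]
The middle term is absorbed by the last term of \eqref{e:w}.
\end{proof}

\begin{prop}\label{p:nonlin}
Let $\iota=\|y\|_\infty+\|b\|\le\varrho_0/4$. On this ball, $\Psi$ is uniformly
Lipschitz in $b$, with values in $X_\infty$. As operators on $X_2$,
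\[
\|D_y\Psi(y,b)-\G\|\le C\iota,\qquad\|P(D_y\Psi(y,b)-\G)\|\le C\iota/R .
\]
In the direct regime, the first bound also holds with $C\iota/R$.
\end{prop}

\begin{proof}
In the direct regime, \eqref{e:jet} has linear part $\dt A=O(1)$ and quadratic part
$\gamma\Gamma$, with $\gamma\le1/R$. Since
$\|\Gamma(y,z)\|\le C\|y\|_\infty\|z\|$, all claims follow by induction on $k$.

In the projective regime, we complexify all spaces. The Lipschitz bound follows
from lemma \ref{l:bound} in $X_\infty$ and Cauchy's estimate. For the other bounds,
we apply lemma \ref{l:bound} in $X=X_\infty\times X_2$, with the sum of the norms.
We let $P$, $L$ and $B$ act on each component, take the source $(b,0)$, and use the
bilinear map
\[
\big((y,\dot y),(z,\dot z)\big)\longmapsto
\big(\Gamma(y,z),\ \Gamma(\dot y,z)+\Gamma(y,\dot z)\big).
\]
The properties \eqref{e:S} hold in $X$. By the chain rule, the cycle in $X$ maps
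$(y,\dot y)$ to $(\Psi(y,b),D_y\Psi(y,b)\dot y)$. Hence, for
$\iota\le\varrho_0/2$,
\[
\|D_y\Psi(y,b)\|\le C,\qquad\|PD_y\Psi(y,b)-P\|\le C/R\qquad\text{on }X_2 .
\]
Both operators depend holomorphically on $(y,b)$. The Schwarz lemma, applied on
complex lines through $(0,0)$, gives the result.
\end{proof}

\section{Consistency analysis}\label{s:cons}

From here on, the constants may also depend on $\lambda$, $\kappa$ and $\Lambda$,
and we assume $a\Lambda\ge2(p+1)$. We first estimate the residual
$\zeta=\partial_tf_\eps-F(f_\eps)$ of the exact solution in \eqref{e:semi}. Since
$Q(M,M)=Q_R(M,M)=0$, it contains no stiff term:
\[
\zeta=(\Phi-v\cdot\nabla_x)f_\eps+(Q-Q_R)(2M+\eps g_\eps,g_\eps)\qquad\text{on }B_R .
\]
By Taylor's formula and (H), the first term is $O(h^{p+1})$ in $X_\infty$. By
\eqref{e:energy},
\[
|(Q-Q_R)(g,u)|\le e^{-aR^2/2}\,\bar Q\big(e^{a|v|^2/2}|g|,e^{a|v|^2/2}|u|\big).
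\]
So, by (P1) and (H), the second term is $O(R^{1/2}e^{-aR^2/2})=O(R^{1/2}h^{p+1})$.
The same argument applies to time derivatives, and
\begin{equation}\label{e:res}
\|\partial_t^j\zeta\|_\infty\le C\Dt^p,\qquad j\le p+1 .
\end{equation}
In particular, $F(\bar f)=\partial_tf_\eps-\zeta$ is bounded, and
$\|b_0\|\le CR\vartheta$.

\begin{prop}\label{p:step}
Suppose that the error $e=f-f_\eps(t)$ at the beginning of a cycle satisfies
$\|e\|_\infty\le\vartheta$. Then the error at its end is $e'=\G e+E+\xi$, where
\[
\|E\|\le CR\vartheta\|e\|,\qquad\|PE\|\le C\vartheta\|e\|,\qquad
\|\xi\|\le C\vartheta\Dt^p .
\]
In the direct regime, $\|E\|\le C\vartheta\|e\|$.
\end{prop}

\begin{proof}
The function $z(s)=R(f_\eps(t+s\vartheta)-\bar f)$ solves \eqref{e:resc} with the
source $b_1(s)=b_0+R\vartheta\zeta(t+s\vartheta)$, and
$Re'=\Psi(Re,b_0)-z(1)$. We set
\[
E=\int_0^1\big(D_y\Psi(\tau Re,b_0)-\G\big)e\,\d\tau,\qquad
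R\xi=\Psi(0,b_0)-z(1).
\]
The bounds on $E$ follow from proposition \ref{p:nonlin} with
$\iota\le CR\vartheta\le Ch$. By the same proposition and \eqref{e:res},
$\|\Psi(0,b_0)-\Psi(0,b_1)\|_\infty\le CR\vartheta\Dt^p$. It remains to prove
\begin{equation}\label{e:loc}
\|\Psi(0,b_1)-z(1)\|_\infty\le CR\vartheta^{p+1}.
\end{equation}
By (H), $\|z\|_\infty\le CR\vartheta$ and
$\|z^{(p+1)}\|_\infty\le CR\vartheta^{p+1}$. In the direct regime, \eqref{e:loc} is
Taylor's formula. In the projective regime, \eqref{e:coneA} with $z_n=z(n\delta)$
gives
\[
\|y_K-z(K\delta)\|_\infty\le CKR(\vartheta\delta)^{p+1}\le CR\vartheta^{p+1}\delta^p .
\]
By \eqref{e:lip}, the outer step multiplies this difference by at most
$C\delta^{-p}$. It also adds its own Taylor remainder $O(R\vartheta^{p+1})$. This
proves \eqref{e:loc}.
\end{proof}

We now combine stability and consistency.

\begin{thm}\label{t:main}
Let $p\equiv3\pmod4$, and fix the data $T,M,\mu,a,C_0$. There are
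$\lambda_0,\kappa_0>0$ such that, for
\[
0<\lambda\le\lambda_0,\qquad\kappa\ge\kappa_0/\lambda,\qquad\Lambda\ge2(p+1)/a,
\]
there exist $C,h_0>0$ with the following property. Let $\eps\in(0,1]$ and
$h\le h_0$. Let $f_\eps$ be a solution of \eqref{e:boltz} that satisfies \emph{(H)}
and \emph{(H$'$)}, and let $\|f^0-f_\eps(0)\|_0\le2C_0\Dt^p$. Then the scheme
\eqref{e:pi}--\eqref{e:par} satisfies
\begin{equation}\label{e:cvg}
\|f^N-f_\eps(t^N)\|_{t^N}\le C\Dt^p\qquad\text{for all }N\Dt\le T .
\end{equation}
\end{thm}

\begin{proof}
Consider a cycle from $t$ to $t'=t+\vartheta$ with $\|e\|_\infty\le\vartheta$, and put
\[
U=\|e\|_t,\quad V=\|e-P(t)e\|_t,\qquad U'=\|e'\|_{t'},\quad V'=\|e'-P(t')e'\|_{t'} .
\]
By proposition \ref{p:step},
$\|e'\|_t^2\le\|\G e\|_t^2+2\langle e',E+\xi\rangle_t$. In the projective regime,
(P2) gives
\begin{align*}
\langle e',E\rangle_t&=\langle e',PE\rangle_t+\langle e'^\perp,E^\perp\rangle_t
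+\langle Pe',E^\perp\rangle_t\\
&\le C\vartheta U\big(U'+R(V'+\vartheta U')+R\eps^{1/2}U'\big)
\le C\vartheta U(U'+\Omega V'),
\end{align*}
because $\eps<h$, and hence $R\le\Omega$. The final bound holds trivially in the
direct regime. By \eqref{e:mvar} and (P3),
$U'^2\le\|e'\|_t^2+C\vartheta U'(U'+\Omega V')$. With proposition \ref{p:frozen}, we
obtain
\[
U'^2\le(1+C\vartheta)U^2-c_2\gamma V^2+C\vartheta(U+U')(U'+\Omega V')
+C\vartheta\Dt^pU' .
\]
Since $V\le CU$ and $\gamma\le1$, we can take $c_2$ so small that always
$c_2\gamma V^2\le U^2/2$.

In both regimes, $\vartheta\Omega^2\le\gamma$. Indeed, $\vartheta/\eps=\gamma$ in the
direct regime, and $\Dt R^6=hR^6\gamma$ in the projective regime. By Young's
inequality,
\[
U'^2-c_2\gamma V'^2\le U^2-c_2\gamma V^2+C\vartheta(U^2+U'^2+\Dt^{2p}).
\]
The discrete Gronwall lemma for $U^2-c_2\gamma V^2$ gives $U'\le C\Dt^p$, as long as
all cycles so far have started with $\|e\|_\infty\le\vartheta$. This condition holds
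initially and propagates. Indeed, $p\ge3$ and $\vartheta\ge c\Dt/R^2$, so for small
$h$,
\[
\|e'\|_\infty\le Ch^{-3/2}\Dt^p\le Ch^{1/2}R^2\vartheta\le\vartheta .\qedhere
\]
\end{proof}

Since $m\le C\mu$, the estimate \eqref{e:cvg} also holds with the fixed weight
$1/\mu$. By (H), velocities outside $B_R$ contribute $O(e^{-aR^2})$ to any moment of
$f_\eps$. The density, momentum and energy, and their fluxes, therefore converge
with order $p$ in the discrete $L^2$ norm, uniformly in $\eps$.

\section{Computational cost}\label{s:cost}

By remark \ref{r:rk}, one step of \eqref{e:pi} is an explicit Runge--Kutta method
with $O(R\log(2+h/\eps))$ stages. The dependence on $\eps$ cannot be improved.

\begin{thm}\label{t:lower}
Let $M$ be a constant Maxwellian. There are $c,R_1>0$ such that the following
holds for finite $R\ge R_1$ and all $\Dt,\eps>0$. Consider a consistent explicit
Runge--Kutta method for \eqref{e:semi} with $n$ stages, whose coefficients may
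depend on all parameters. If its linearization at the equilibrium $M$ has spectral
radius at most $2$ in $L^2$, then
\[
n\ge c\sqrt R\,\log(\Dt/\eps).
\]
\end{thm}

\begin{proof}
On perturbations that do not depend on $x$, the linearized step is
$\pi(\Dt L/\eps)$, where $\pi$ is a polynomial of degree at most $n$ with
$\pi'(0)=1$. We have $L=-\nu_R+\K_R$, and $\K_R$ is a Hilbert--Schmidt operator on
$L^2(B_R)$ by (C1). The function $\nu_R$ is continuous on $B_R$ by dominated
convergence. By Weyl's theorem and \eqref{e:nu}, the spectrum of $-L$ contains a
segment $[\nu_-,\nu_+]$, where $\nu_-\ge2$ is fixed and $\nu_+=c'R\ge2\nu_-$.
Therefore $\tilde\pi(z)=\pi(-\Dt z/\eps)$ is bounded by $2$ on this segment.

Bernstein's lemma \cite[Section 5.5]{Ran} now gives
\[
|\tilde\pi(z)|\le2\,\big|w+\sqrt{w^2-1}\big|^n,\qquad
w=\frac{\nu_++\nu_--2z}{\nu_+-\nu_-},
\]
for the branch of modulus at least $1$. If $|z|\le2$, then $|w-1|\le C/R$, and so
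$|\tilde\pi(z)|\le2e^{Cn/\sqrt R}$. By Cauchy's estimate,
$\Dt/\eps=|\tilde\pi'(0)|\le e^{Cn/\sqrt R}$.
\end{proof}

\begin{rem}
The theorem covers all projective and telescopic methods built from explicit
Runge--Kutta steps. The logarithm is not caused by the continuous velocity
variable. For any quadratic collision operator, the linearization at $\rho M$ is
$\rho L$. If $L$ has one negative eigenvalue, stability of a single method for all
$\rho\in[1,2]$ again bounds $\tilde\pi$ on a segment, and the same proof gives
$n\ge c\log(\Dt/\eps)-C$.
\end{rem}

Theorem \ref{t:lower} concerns methods that use $F$ as a black box. If the value of
$\eps$ in the code can be changed, a familiar device \cite{VE} is to increase it.
Theorem \ref{t:main} justifies this device for the Boltzmann equation.

\begin{cor}
Suppose that \emph{(H)} and \emph{(H$'$)} hold with the same data for all
$\eps\in(0,\eps_1]$. Run the scheme from $f^0=f_\eps(0)$, with $\eps$ replaced by
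$\eps'=\max(\eps,\Dt^p)$. For small $h$, the error $f^N-f_\eps(t^N)$ is $O(\Dt^p)$ in
the discrete $L^2$ norm with weight $1/\mu$, and each step requires
$O(|\log h|^{3/2})$ evaluations of the right-hand side. Both bounds are uniform in
$\eps\in(0,\eps_1]$.
\end{cor}

\begin{proof}
Since $m$ increases with $\eps$, (H) gives
$\|f_\eps(t)-f_{\eps'}(t)\|_t\le2C_0\Dt^p$ in the norm associated with $\eps'$. We
apply theorem \ref{t:main} to $f_{\eps'}$ and use the triangle inequality. Finally,
$K\le1+\kappa R\log(2+h/\Dt^p)$.
\end{proof}

\section{Conclusions and discussion}\label{s:concl}

Projective integration converges for the nonlinear Boltzmann equation with
arbitrarily high order, uniformly from the kinetic to the fluid regime. It needs no
implicit solve, no splitting and no evaluation of a Maxwellian. On a given mesh, its
cost grows like $\log(1/\eps)$, which is the best possible rate for explicit
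Runge--Kutta methods. The upper and lower bounds still differ by a factor $\sqrt R$
as $\eps\to0$.

The analysis has several limits. The velocity variable is truncated but not
discretized, so the quadrature error of the collision integral is not included.
Hypothesis (H) excludes initial layers and shocks, and for $\eps$ of order one the
existence of a smooth solution is assumed. The scheme is conservative, but we do not
claim that it preserves positivity. We have worked in exact arithmetic and report no
numerical experiments. Rounding errors in the outer step can be amplified by
$(h/\eps)^p$, which calls for about $p\log_2(h/\eps)$ additional bits.

A natural next step is to treat initial layers, by resolving them on a graded time
mesh before the first outer step. Another is to treat the diffusive scaling of the
Boltzmann equation, where the acoustic modes are fast but are not damped by the
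inner steps.

\end{document}
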